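\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of strong freezing in binary perceptron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solutions of a binary perceptron are the vertices of the hypercube that
satisfy a linear number of independent random constraints. Gong and Li
\cite{GL26} recently proved that they are strongly frozen: with probability
at least $1-e^{-c\sqrt n}$, the fraction of solutions having a second solution
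within Hamming distance $\delta n$ is at most $e^{-c\sqrt n}$. Their theorem
allows any positive density, any i.i.d.\ disorder with mean zero and variance
one, and any $\{0,1\}$-valued activation with a jump. We give a simpler proof
of the full theorem. In place of Poissonization and the FKG inequality, we add
constraints that separate two given solutions and count the positions that
these constraints can occupy. In place of the lattice and nonlattice local
limit theorems, we compute one covariance by the ordinary central limit
theorem. Both steps rest on exchangeability, first of the rows of the disorder
and then of the entries of a row.
\end{abstract}

\section{Introduction}\label{sec:intro}

Cut the hypercube $\{-1,+1\}^n$ by a number of independent random half-spaces
proportional to $n$. The vertices that remain are the solutions of the binary
perceptron, a model of a neuron that stores random patterns using weights
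$\pm1$. Krauth and M\'ezard \cite{KM89} predicted how many patterns can be
stored, and their work led to the conjecture that a typical solution is far
from all the others \cite{HWK13,HK14}. Gong and Li \cite{GL26} proved this
conjecture for a large class of models. The purpose of this note is to give a
shorter and more elementary proof of their theorem.

\subsection{Perceptron models}

Write $\Sigma_n=\{-1,+1\}^n$. The model is specified by a density $\alpha>0$,
a Borel set $K\subseteq\mathbb R$ and a law $\nu$ on $\mathbb R$ with
\begin{equation}\label{eq:moments}
 \int x\,\nu(dx)=0,\qquad \int x^2\,\nu(dx)=1 .
\end{equation}
Put $m=\lfloor\alpha n\rfloor$, and let $G$ be an $m\times n$ matrix with
i.i.d.\ entries of law $\nu$ and rows $g_1,\dots,g_m$. The solution set and
the partition function are
\[
 S(G)=\bigl\{\sigma\in\Sigma_n:\ \ip{g_a}{\sigma}/\sqrt n\in K
 \text{ for all }a\le m\bigr\},\qquad Z(G)=|S(G)|.
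\]
We assume that $\ind_K$ has a jump: for some $\kappa\in\mathbb R$ and $\eta>0$,
\begin{equation}\label{eq:boundary}
 \text{one of $(\kappa-\eta,\kappa)$ and $(\kappa,\kappa+\eta)$ lies in $K$,
 and the other lies in $\mathbb R\setminus K$.}
\end{equation}
The main examples are the asymmetric binary perceptron (ABP), with
$K=[\kappa,\infty)$, and the symmetric binary perceptron (SBP) of
\cite{APZ19}, with $K=[-\kappa,\kappa]$ and $\kappa>0$.

\subsection{Strong freezing}

Let $d_H$ denote Hamming distance. The fraction of solutions that have a
neighbor within distance $r$ is
\[
 R_r(G)=\frac{\bigl|\{\sigma\in S(G):\ 1\le d_H(\sigma,\tau)\le r
 \text{ for some }\tau\in S(G)\}\bigr|}{Z(G)}.
\]
Here and below, a ratio whose denominator is the size of an empty solution set
is defined to be $0$. The model is \emph{strongly frozen} if
$R_{\lfloor\delta n\rfloor}(G)$ tends to zero in probability for some
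$\delta>0$.

For the SBP, strong freezing is due to Perkins and Xu \cite{PX24} and to Abbe,
Li and Sly \cite{ALS21}. Both proofs pass through the planted model and need
$Z(G)$ to be close to its mean, which is expected to fail for the ABP. Gong
and Li avoided this comparison and obtained the following result.

\begin{theorem}[{\cite[Theorem~1.1]{GL26}}]\label{thm:main}
Let $\alpha>0$, and let $\nu$ and $K$ satisfy \eqref{eq:moments} and
\eqref{eq:boundary}. There are constants $\delta\in(0,1/4]$, $c>0$ and $n_0$,
determined by $\nu$, $\alpha$ and $K$, such that every $n\ge n_0$ satisfies
\[
 \EE R_{\lfloor\delta n\rfloor}(G)\le e^{-2c\sqrt n}
 \qquad\text{and}\qquad
 \PP\bigl(R_{\lfloor\delta n\rfloor}(G)>e^{-c\sqrt n}\bigr)\le e^{-c\sqrt n}.
\]
\end{theorem}

We prove Theorem~\ref{thm:main} as stated, without assuming any result from
\cite{GL26}. The only limit theorem we need is the central limit theorem for
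i.i.d.\ vectors.

\subsection{Outline of the proof}

Say that a constraint \emph{separates} $\sigma$ and $\tau$ if exactly one of
them satisfies it, and let $\Delta(\sigma,\tau)$ be the probability of this
event. As in \cite{GL26}, the proof has two steps.

The first step shows that pairs which are easy to separate contribute little
to $\EE R_r(G)$. Suppose that $\sigma$ and $\tau$ are both solutions. Append
$j$ fresh constraints, and require each to accept $\sigma$ and reject $\tau$.
This has probability $p^j$, where we may assume $p\ge\Delta(\sigma,\tau)/2$ by
interchanging $\sigma$ and $\tau$. The weight of $\sigma$ under the uniform
measure on solutions does not decrease. Moreover, the new constraints can be
recognized, because they are the only ones that reject $\tau$. Their
$\binom{m+j}{j}$ possible positions therefore give disjoint events, and we
gain a factor $\binom{m+j}{j}p^j$. This factor is at least $3^j$ when
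$j\le mp/3$.

The second step bounds $\Delta(\sigma,\tau)$ from below when
$d_H(\sigma,\tau)=k$. Near $\kappa$ we may replace $K$ by a half-line. Let
$f_\sigma$ be the indicator that $\ip g\sigma/\sqrt n$ lies in this half-line,
and let $\Psi$ be a signed, centered count of the positive entries of $g$ on
the $k$ coordinates where $\sigma$ and $\tau$ differ. Each of these
coordinates contributes at least a constant times $n^{-1/2}$ to
$\EE[\Psi(f_\sigma-f_\tau)]$. Since $\Psi$ is a sum of $k$ independent bounded
centered terms, this forces
\[
 \PP(f_\sigma\ne f_\tau)\ge\beta\bigl(n^{-1/2}+(k/n)^{2/3}\bigr)
\]
for a constant $\beta>0$. After multiplication by $m$, the second term pays
for the $\binom nk$ choices of $\tau$, and the first gives the rate
$e^{-c\sqrt n}$.

\subsection{Discussion and related work}

\paragraph{Comparison with the proof of Gong and Li.}
The framework comes from \cite{GL26}. This includes the sum over pairs of
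solutions weighted by $1/Z$, the monotonicity of $1/Z$, the symmetrization in
$\sigma$ and $\tau$, the reduction to $\Delta$, and the passage from a
half-line to $K$ (Lemma~\ref{lem:transfer} below). What changes is the proof
of each of the two main estimates.

For the first estimate, \cite{GL26} makes the number of constraints Poisson,
colours the constraints by the subsets they cut out, applies the FKG inequality
under a conditional law, and returns to fixed $m$ by Stirling's formula.
Lemma~\ref{lem:add} replaces all of this. For the second, \cite{GL26} applies
local limit theorems, distinguishing lattice from nonlattice $\nu$ and small
from large $k$. Lemmas~\ref{lem:influence} and~\ref{lem:halfline} need neither
distinction. Our intermediate bounds are weaker: the exponent in
Proposition~\ref{prop:pairs} has $1/6$ where \cite{GL26} has $1/2$, and our
lower bound on $\Delta$ is smaller than their bound of order $\sqrt{k/n}$ when
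$1\ll k\ll n$. In Theorem~\ref{thm:main}, these losses affect only the values
of the constants.

\paragraph{Origins of the two arguments.}
Lemma~\ref{lem:add} is close in spirit to the random sampling method of
Clarkson and Shor \cite{CS89}, which compares configurations that violate a few
constraints with configurations that violate none in a subsample.
Section~\ref{sec:halfline} adapts standard ideas from the analysis of Boolean
functions \cite[Chapters~2 and~5]{OD14}. The influences of a monotone function
are its degree-one Fourier coefficients; for majority, these can be computed
from the central limit theorem; and, as in the level-one inequality, an event
that correlates with a light-tailed linear statistic cannot be too rare. To
our knowledge, these ideas have not previously been used to prove strong
freezing.

\paragraph{Isolated solutions and algorithms.}
At small densities, efficient algorithms find solutions in rare
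well-connected clusters \cite{ALS22}. The isolated solutions appear to be much
harder to reach. See \cite{GHLS26} for stable algorithms and \cite{LS26} for
online algorithms; the latter work uses exchangeability of the columns of $G$
for a different purpose.

\section{Adding constraints}\label{sec:add}

In this section we bound $\EE R_r(G)$ in terms of separation probabilities.
Neither \eqref{eq:moments} nor \eqref{eq:boundary} is needed here.

Extend the rows of $G$ to an infinite i.i.d.\ sequence $g_1,g_2,\dots$, and set
\[
 C_a=\{\sigma\in\Sigma_n:\ \ip{g_a}{\sigma}/\sqrt n\in K\},\qquad
 S_M=C_1\cap\dots\cap C_M,
\]
so that $S_m=S(G)$. For $\sigma,\tau\in\Sigma_n$ define
\[
 w_M(\sigma)=\EE\,\frac{\ind\{\sigma\in S_M\}}{|S_M|},\qquad
 q(\sigma,\tau)=\EE\,\frac{\ind\{\sigma,\tau\in S_m\}}{|S_m|},\qquad
 p(\sigma,\tau)=\PP(\sigma\in C_1,\ \tau\notin C_1).
\]
Then $q$ is symmetric, and $\sum_\sigma w_M(\sigma)=\PP(S_M\ne\varnothing)\le1$
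for every $M$. The separation probability and its minimum at distance $k$ are
\[
 \Delta(\sigma,\tau)=p(\sigma,\tau)+p(\tau,\sigma),\qquad
 \Delta_k=\min_{d_H(\sigma,\tau)=k}\Delta(\sigma,\tau).
\]

\begin{lemma}\label{lem:add}
For all $\sigma,\tau\in\Sigma_n$ and all integers $j\ge0$, with the convention
$0^0=1$,
\[
 \binom{m+j}{j}\,p(\sigma,\tau)^j\,q(\sigma,\tau)\le w_{m+j}(\sigma).
\]
\end{lemma}

\begin{proof}
Let $W=\ind\{\sigma\in S_{m+j}\}/|S_{m+j}|$, and let
$B=\{a\le m+j:\ \tau\notin C_a\}$ be the set of constraints that reject
$\tau$. Permuting $C_1,\dots,C_{m+j}$ changes neither their joint law nor $W$.
Hence $\EE[W\ind\{B=B_0\}]$ has the same value for every $j$-element set
$B_0\subseteq\{1,\dots,m+j\}$, and
\[
 w_{m+j}(\sigma)\ge\EE\bigl[W\ind\{|B|=j\}\bigr]
 =\binom{m+j}{j}\,\EE\bigl[W\ind\{B=\{m+1,\dots,m+j\}\}\bigr].
\]
Since $S_{m+j}\subseteq S_m$,
\[
 W\ind\{B=\{m+1,\dots,m+j\}\}
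 \ge\frac{\ind\{\sigma,\tau\in S_m\}}{|S_m|}
 \prod_{a=m+1}^{m+j}\ind\{\sigma\in C_a,\ \tau\notin C_a\}.
\]
By independence, the right side has mean $q(\sigma,\tau)\,p(\sigma,\tau)^j$.
\end{proof}

\begin{proposition}\label{prop:pairs}
For every integer $1\le r\le n$,
\[
 \EE R_r(G)\le6\sum_{k=1}^r\binom nk e^{-m\Delta_k/6}.
\]
\end{proposition}

\begin{proof}
Fix $k$ and take $j=\lfloor m\Delta_k/6\rfloor$. If $d_H(\sigma,\tau)=k$, then
the larger of $p(\sigma,\tau)$ and $p(\tau,\sigma)$, call it $p$, satisfies
$mp\ge m\Delta_k/2\ge3j$. Thus
\[
 \binom{m+j}{j}p^j=\prod_{i=1}^j\frac{(m+i)p}{i}\ge3^j .
\]
Lemma~\ref{lem:add}, applied to $(\sigma,\tau)$ or to $(\tau,\sigma)$, gives
$q(\sigma,\tau)\le3^{-j}\bigl(w_{m+j}(\sigma)+w_{m+j}(\tau)\bigr)$. Every
vertex has $\binom nk$ vertices at distance $k$, and $w_{m+j}$ has total mass
at most one. Summing over ordered pairs, we get
\[
 \sum_{(\sigma,\tau):\,d_H(\sigma,\tau)=k}q(\sigma,\tau)
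 \le2\binom nk3^{-j}\le6\binom nk e^{-m\Delta_k/6}.
\]
The left side bounds the expected fraction of solutions that have another
solution at distance exactly $k$. Summing over $k\le r$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to bound $\Delta_k$ from below, which involves only one row
$g=(X_1,\dots,X_n)$. Take $\kappa$ and $\eta$ from \eqref{eq:boundary}. Let
$f$ equal $0$ on $(-\infty,\kappa)$ and $1$ on $(\kappa,\infty)$, and choose
$f(\kappa)\in\{0,1\}$ so that
\begin{equation}\label{eq:agree}
 f=\ind_K\ \text{ on }(\kappa-\eta,\kappa+\eta)
 \qquad\text{or}\qquad
 f=1-\ind_K\ \text{ on }(\kappa-\eta,\kappa+\eta).
\end{equation}
With either value of $f(\kappa)$, the function $f$ is nondecreasing. Write
$f_\sigma=f(\ip g\sigma/\sqrt n)$.

\subsection{Separation by a half-line}\label{sec:halfline}

Define
\[
 \xi_i=\ind\{X_i>0\}-\PP(X_1>0),\qquad
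 I_i(\sigma)=\EE[\sigma_i\xi_if_\sigma].
\]
The $\xi_i$ are i.i.d.\ and centered, with $|\xi_i|\le1$. By
\eqref{eq:moments}, the covariance
$\rho=\EE[\xi_1X_1]=\EE[X_1\ind\{X_1>0\}]$ is positive. Let $\varphi$ be the
standard normal density, and put $\gamma=\rho\varphi(\kappa)/2>0$. The quantity
$I_i(\sigma)$ plays the role of the influence of coordinate $i$.

\begin{lemma}\label{lem:influence}
We always have $I_i(\sigma)\ge0$. There is $n_1$, depending only on $\nu$ and
$f$, such that $I_i(\sigma)\ge\gamma/\sqrt n$ whenever $n\ge n_1$ and at least
$n/4$ coordinates of $\sigma$ are equal to $\sigma_i$.
\end{lemma}

\begin{proof}
Let $f'_\sigma$ be $f_\sigma$ with $X_i$ replaced by $0$. It is independent of
$\xi_i$, so $I_i(\sigma)=\EE[\xi_i\cdot\sigma_i(f_\sigma-f'_\sigma)]$. The two
factors are both nonnegative when $X_i>0$ and both nonpositive when
$X_i\le0$. This proves the first claim.

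Suppose that the second claim fails. Then along a sequence $n\to\infty$ there
are $\sigma$ and $i$ such that $\sqrt n\,I_i(\sigma)<\gamma$ and the set
$J=\{\ell:\sigma_\ell=\sigma_i\}$ has at least $n/4$ elements. Passing to a
subsequence, we may assume that $\sigma_i$ is constant and that
$|J|/n\to\theta\in[1/4,1]$. Put
\[
 Y_n=\frac1{\sqrt n}\sum_{\ell\in J}\sigma_\ell\xi_\ell,\qquad
 T_n=\frac1{\sqrt n}\sum_{\ell=1}^n\sigma_\ell X_\ell .
\]
The variables $X_\ell$ with $\ell\in J$ are exchangeable and enter $f_\sigma$
only through their sum. So $I_\ell(\sigma)=I_i(\sigma)$ for all $\ell\in J$,
and
\begin{equation}\label{eq:exchange}
 \EE[Y_nf(T_n)]=\frac{|J|}{n}\cdot\sqrt n\,I_i(\sigma).
\end{equation}

Apply the central limit theorem to the i.i.d.\ vectors $(\xi_\ell,X_\ell)$,
$\ell\in J$, and separately to the i.i.d.\ variables $X_\ell$, $\ell\notin J$.
(If $\theta=1$, the contribution of the latter to $T_n$ tends to zero in
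$L^2$.) The two families are independent, so $(Y_n,T_n)$ converges in law to a
centered Gaussian vector $(Y,T)$ with $\EE T^2=1$ and $\EE[YT]=\theta\rho$.
The map $(y,t)\mapsto yf(t)$ is continuous off the line $t=\kappa$, and
$\PP(T=\kappa)=0$. Thus $Y_nf(T_n)$ converges in law to $Yf(T)$. Its second
moment is at most $\EE Y_n^2\le1$, so the means converge as well. Since
$\EE[Y\mid T]=\theta\rho T$,
\[
 \EE[Y_nf(T_n)]\longrightarrow\EE[Yf(T)]
 =\theta\rho\int_\kappa^\infty t\varphi(t)\,dt=\theta\rho\varphi(\kappa).
\]
By \eqref{eq:exchange}, $\sqrt n\,I_i(\sigma)\to2\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:halfline}
Let $\beta=\frac12\min\{\gamma,(\gamma^4/3)^{1/3}\}$. If $n\ge n_1$ and
$k=d_H(\sigma,\tau)$ satisfies $1\le k\le n/2$, then
\[
 \PP(f_\sigma\ne f_\tau)\ge\beta\bigl(n^{-1/2}+(k/n)^{2/3}\bigr).
\]
\end{lemma}

\begin{proof}
Let $D=\{i:\sigma_i\ne\tau_i\}$ and
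$\Psi=\sum_{i\in D}\sigma_i\xi_i=-\sum_{i\in D}\tau_i\xi_i$. The vectors
$\sigma$ and $\tau$ agree on at least $n/2$ coordinates, so some sign $s$
occurs at least $n/4$ times in both. For each $i\in D$, one of $\sigma_i$ and
$\tau_i$ equals $s$. Lemma~\ref{lem:influence} therefore gives
$I_i(\sigma)+I_i(\tau)\ge\gamma/\sqrt n$, and
\begin{equation}\label{eq:covariance}
 \frac{\gamma k}{\sqrt n}
 \le\sum_{i\in D}\bigl(I_i(\sigma)+I_i(\tau)\bigr)
 =\EE\bigl[\Psi(f_\sigma-f_\tau)\bigr]
 \le\EE\bigl[|\Psi|\,\ind\{f_\sigma\ne f_\tau\}\bigr].
\end{equation}
Write $u=\PP(f_\sigma\ne f_\tau)$. Since $|\Psi|\le k$,
\eqref{eq:covariance} gives $u\ge\gamma/\sqrt n$. Next, the terms of $\Psi$
are independent, centered and bounded by one, so
$\EE\Psi^4\le k+3k(k-1)\le3k^2$. By H\"older's inequality, the right side of
\eqref{eq:covariance} is at most $(3k^2)^{1/4}u^{3/4}$, which gives
$u\ge(\gamma^4/3)^{1/3}(k/n)^{2/3}$. The lemma follows by averaging the two
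lower bounds.
\end{proof}

\subsection{From the half-line to \texorpdfstring{$K$}{K}}

The next comparison appears in the proof of \cite[Lemma~3.2]{GL26}. We include
its short proof.

\begin{lemma}\label{lem:transfer}
If $d_H(\sigma,\tau)=k$, then
$\Delta(\sigma,\tau)\ge\PP(f_\sigma\ne f_\tau)-4k/(\eta^2n)$.
\end{lemma}

\begin{proof}
Set $x=\ip g\sigma/\sqrt n$ and $y=\ip g\tau/\sqrt n$. If $f(x)\ne f(y)$, then
$\kappa$ belongs to the closed interval with endpoints $x$ and $y$. If also
$|x-y|<\eta$, then $x,y\in(\kappa-\eta,\kappa+\eta)$, and \eqref{eq:agree}
shows that $\ind_K(x)\ne\ind_K(y)$. Finally, $x-y$ has mean zero and variance
$4k/n$, so $\PP(|x-y|\ge\eta)\le4k/(\eta^2n)$ by Chebyshev's inequality.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $t\downarrow0$, both $t$ and $t\log(e/t)$ are $o(t^{2/3})$. We can therefore
fix $\delta\in(0,1/4]$ such that
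\begin{equation}\label{eq:delta}
 t\log\frac et\le\frac{\alpha}{12}\Bigl(\beta t^{2/3}-\frac{4t}{\eta^2}\Bigr)
 \qquad\text{for all }0<t\le\delta .
\end{equation}
Let $c=\alpha\beta/36$ and $n\ge\max\{n_1,2/\alpha,1/\delta\}$, so that
$m\ge\alpha n/2$ and $\lfloor\delta n\rfloor\ge1$. For $1\le k\le\delta n$,
Lemmas~\ref{lem:halfline} and~\ref{lem:transfer}, followed by \eqref{eq:delta}
with $t=k/n$, give
\[
 \frac{m\Delta_k}{6}
 \ge\frac{\alpha n}{12}\Bigl(\frac{\beta}{\sqrt n}+\beta t^{2/3}
 -\frac{4t}{\eta^2}\Bigr)
 \ge3c\sqrt n+k\log\frac{en}{k}
 \ge3c\sqrt n+\log\binom nk .
\]
Proposition~\ref{prop:pairs} now yields
\[
 \EE R_{\lfloor\delta n\rfloor}(G)\le6n\,e^{-3c\sqrt n}\le e^{-2c\sqrt n}
\]
for all $n\ge n_0$, where $n_0$ depends only on $\nu$, $\alpha$ and $K$. The
bound on $\PP\bigl(R_{\lfloor\delta n\rfloor}(G)>e^{-c\sqrt n}\bigr)$ follows
from Markov's inequality.
\end{proof}

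\section*{Statement of AI use}

The arguments and the text of this note were produced by Claude, an AI model.
Gong and Li credit the Poissonization argument of \cite{GL26} to GPT-6.

\end{document}
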